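\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\lag}{\mathfrak{g}}
\newcommand{\lah}{\mathfrak{h}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\git}{/\!\!/}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Induced representations with multiplicities]{Induced representations with multiplicities and orthogonal polynomials}
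\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(G,H)$ be a reductive spherical pair with $G$ simply connected and let $\pi_\mu$ be an irreducible representation of $H$. The spherical functions of type $\mu$ are known to give matrix valued orthogonal polynomials in many cases where $\mathrm{ind}_H^G\pi_\mu$ is multiplicity free. We remove this hypothesis. For all symmetric pairs, and more generally for all excellent pairs, the spectrum of every $\mathrm{ind}_H^G\pi_\mu$, counted with multiplicities, is a finite sum of translates of the monoid of spherical weights. This yields a family of multi-variable matrix valued orthogonal polynomials for every $\mu$. The underlying module property characterizes the excellent pairs. For multiplicity free $\mu$ it suffices that the monoid is free. Finally we classify the pairs for which the spherical functions of every type span a free module over the zonal ones. Among the pairs with a free monoid, exactly three families are responsible for failure.
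\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The special functions on a homogeneous space reflect its branching laws. On a simply connected compact symmetric space the highest weights of the spherical representations form a free monoid. For this reason the zonal spherical functions are orthogonal polynomials in finitely many fundamental ones. A similar description of the spherical functions of a non-trivial type $\mu$ requires that the spectrum of the induced representation, the $\mu$-well, is built from finitely many translates of this monoid. The starting points of the translates form the bottom of the well.

For pairs of rank one such a theory was developed in \cite{HvP}. Van Pruijssen \cite{vP} completed the classification, begun in \cite{HNOO}, of the multiplicity free systems. These are the triples $(G,H,P)$ with $P\subset H$ parabolic and $G/P$ spherical. For three of them he computed the wells and obtained matrix valued orthogonal polynomials in several variables \cite[Thm.~5.2]{vP}, and he raised the question whether a bottom exists in general \cite[Rem.~3.2]{vP}. The construction was axiomatized in \cite{KvPR}. Pezzini and van Pruijssen \cite{PvP} extended it to all strictly indecomposable multiplicity free systems whose zonal functions span a polynomial ring, by computing extended weight monoids case by case. Meereboer and Schl\"osser \cite{MS} treat all multiplicity free types of symmetric pairs, including the quantum case. In all this work the multiplicities are at most one. That is a severe restriction on $\mu$, as the classification \cite{HZZ} for Hermitian pairs shows.

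In this paper we allow arbitrary multiplicities and we determine the pairs to which the theory then extends. Throughout, $G$ is a simply connected semisimple group over $\bbC$, with Borel subgroup $B=TU$. The subgroup $H\subset G$ is connected, reductive and spherical, i.e.~$H\times B$ has an open orbit in $G$. For irreducible representations $V_\lambda$ of $G$ and $(\pi_\mu,V_\mu)$ of $H$ put
$$M^\mu_\lambda=\{F:G\to V_\mu\text{ regular}\mid F(hgb)=\lambda(b)\pi_\mu(h)F(g)\text{ for }h\in H,\ b\in B\}.$$
We identify $p\in\Hom_H(V_\lambda,V_\mu)$ with the function $g\mapsto p(gv_\lambda)$ in $M^\mu_\lambda$, where $v_\lambda$ is a highest weight vector. Hence $\dim M^\mu_\lambda$ is the branching multiplicity $m_\lambda(\mu)$. The $\mu$-well is $P^+_G(\mu)=\{\lambda: m_\lambda(\mu)\ge1\}$, and $\Gamma=P^+_G(0)$ is the monoid of spherical weights. The sum $M^\mu=\bigoplus_\lambda M^\mu_\lambda=(\bbC[G]^U\otimes V_\mu)^H$ is a finitely generated graded module over $M^0\cong\bbC[\Gamma]$.

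\begin{definition}
The $\mu$-well has a bottom if $M^\mu$ is a free $M^0$-module. The bottom $B(\mu)$ is then the finite multiset of weights of a homogeneous basis.
\end{definition}

If the bottom exists, then
\begin{equation}\label{eq:count}
m_\lambda(\mu)=\#\{b\in B(\mu):\lambda-b\in\Gamma\}\quad\text{for all }\lambda.
\end{equation}
We call $\mu$ multiplicity free if $m_\lambda(\mu)\le1$ for all $\lambda$. In this case the definition says that the well is a finite disjoint union of translates of $\Gamma$, which is the notion used in the papers above.

The support of a dominant weight $\sigma$ is the set of simple roots $\alpha$ with $\langle\sigma,\alpha^\vee\rangle>0$. The following notion is due to Vinberg and Gindikin.

\begin{definition}
The pair $(G,H)$ is excellent if $\Gamma$ is generated by weights with pairwise disjoint supports.
\end{definition}

For an excellent pair $\Gamma$ is free. All symmetric pairs are excellent by the Cartan--Helgason theorem, see \cite[\S3]{GG}.

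The main result is stated in Section \ref{s:class}. In Section \ref{s:spectrum} we prove that every well has a bottom precisely when the pair is excellent, and that every multiplicity free well has a bottom precisely when $\Gamma$ is free. In Section \ref{s:OP} we attach a family of matrix valued orthogonal polynomials to each well with a bottom over a free $\Gamma$. These two sections use no classification. In Section \ref{s:remaining} we decide for which pairs the spherical functions of every type span a free module. The limits of the results are discussed in Section \ref{s:outlook}.

We use the following notation. The simple roots form the set $\Pi$, the fundamental weights are $\varpi_\alpha$, and $\le$ is the dominance order. The highest weight of the dual of $V_\lambda$ is $\lambda^\vee$. Characters of $H$ are written additively. We fix maximal compact subgroups $H_0\subset G_0$ and invariant Hermitian inner products, and we take $\|v_\lambda\|=1$. The space spanned by the spherical functions of type $\mu$ is
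$$E^\mu=\{\Phi:G\to\End(V_\mu)\text{ regular}\mid\Phi(hgh')=\pi_\mu(h)\Phi(g)\pi_\mu(h')\text{ for }h,h'\in H\}.$$
It is a finitely generated module over the algebra $E^0$ of $H$-biinvariant functions. If $\Gamma$ is free, then $\sigma_1,\dots,\sigma_r$ denotes its basis and $0\ne f_i\in M^0_{\sigma_i}$, so that $M^0=\bbC[f_1,\dots,f_r]$. For standard invariant theory we refer to \cite{PV}.

\section{The classification}\label{s:class}

\begin{table}[h]
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
no. & $G$ & $H$ & range & $r$\\
\hline
1 & $\Spin_n\times\Spin_{n+1}$ & $\Spin_n$ & $n\ge3$ & $n$\\
2 & $\Sp_{2n}\times\Sp_4$ & $\Sp_{2n-4}\times\Sp_4$ & $n\ge3$ & $6-\delta_{n,3}$\\
3 & $\SL_n\times\Sp_{2m}$ & $\SL_{n-2}\times\SL_2\times\Sp_{2m-2}$ & $n\ge5$ & $6-e$\\
4 & $\Sp_{2l}\times\Sp_{2m}\times\Sp_{2n}$ & $\SL_2\times\Sp_{2l-2}\times\Sp_{2m-2}\times\Sp_{2n-2}$ & & $6-e$\\
5 & $\Sp_{2m}\times\Sp_4\times\Sp_{2n}$ & $\Sp_{2m-2}\times\SL_2\times\SL_2\times\Sp_{2n-2}$ & & $6-e$\\
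\hline
\end{tabular}
\medskip
\caption{Pairs with free $\Gamma$, taken from \cite[Table~1]{Av1}. The parameters are positive, and $e$ is the number of them that equal $1$.}\label{table}
\end{table}

In nos.~1--4 of Table \ref{table} the factor $\Spin_n$, $\Sp_4$ or $\SL_2$ of $H$ is embedded diagonally in all factors of $G$. In no.~5 the first $\SL_2$ is diagonal in $\Sp_{2m}\times\Sp_4$ and the second in $\Sp_4\times\Sp_{2n}$. The pairs nos.~3, 4 and 5 with $e=0$ are called \emph{exceptional}.

\begin{theorem}\label{thm:main}
Let $(G,H)$ be a spherical pair as above.
\begin{enumerate}
\item[(a)] The $\mu$-well has a bottom for every multiplicity free $\mu$ if and only if $\Gamma$ is free.
\item[(b)] The $\mu$-well has a bottom for every $\mu$ if and only if $(G,H)$ is excellent.
\item[(c)] The $E^0$-module $E^\mu$ is free for every $\mu$ if and only if $\Gamma$ is free and no direct factor of $(G,H)$ is exceptional.
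\end{enumerate}
If $\Gamma$ is free and the $\mu$-well has a bottom, then the spherical functions of type $\mu$ give the family of matrix valued orthogonal polynomials of Theorem \ref{thm:OP}. In particular this holds for every $H$-type of every symmetric pair.
\end{theorem}

\begin{remark}
We shall see that $\Gamma$ is free exactly when $E^0$ is a polynomial ring. So (a) and Theorem \ref{thm:OP} contain the freeness theorem of \cite{PvP}. For symmetric pairs the freeness of $E^\mu$ in (c) follows from Richardson's work \cite{Ri}, but this does not provide a bottom or triangular polynomials. For the pairs $(H\times H,H)$, part (b) can also be deduced from the existence of good bases \cite{Ma}.

The geometry behind (b) is close to results of Panyushev \cite{Pa} and Avdeev \cite{Av2}. They relate disjointness of supports to equidimensionality of the quotient of $G/H$ by $U$. We use the quotient of $\mathrm{Spec}\,\bbC[G]^U$ by $H$ instead, and give direct proofs.
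\end{remark}

\section{The spectrum}\label{s:spectrum}

The ring $\bbC[G]$ is factorial and its units are constant. Let $c_1,\dots,c_s$ be equations of the prime divisors of $G$ that are stable under $H\times B$. Then $c_j\in M^{\chi_j}_{\omega_j}$ for a character $\chi_j$ of $H$ and a dominant weight $\omega_j$. The prime factors of an $H\times B$-eigenfunction are eigenfunctions, since $H\times B$ is connected. Two eigenfunctions of the same weight are proportional, since there is an open orbit. This gives the well known description (cf.~\cite[Thm.~1]{Av1})
$$\bigoplus_{\chi}M^\chi=\bbC[c_1,\dots,c_s],$$
where $\chi$ runs over the characters of $H$ and distinct monomials have distinct weights $(\lambda,\chi)$. In particular every character is multiplicity free. Every character occurs, because every $H$-type occurs in $\bbC[G]$.

As $H$ is reductive, $(\lambda,\chi)\mapsto(\lambda^\vee,-\chi)$ is an automorphism of the free monoid of these weights. It permutes the generators by an involution $j\mapsto j^*$ with $\chi_{j^*}=-\chi_j$. We number the $c_j$ so that the indices with $\chi_j\neq0$ are $1,\dots,t,1^*,\dots,t^*$.

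\begin{proposition}\label{prop:char}
The following are equivalent: {\rm(1)} $\Gamma$ is free; {\rm(2)} $\chi_1,\dots,\chi_t$ are linearly independent; {\rm(3)} $M^\chi$ is a free $M^0$-module for every character $\chi$.
\end{proposition}

\begin{proof}
For $k\in\bbZ^t$ put $u_k=\prod_{j\le t}c_j^{\max(k_j,0)}c_{j^*}^{\max(-k_j,0)}$. Assume (2). A monomial has character $\chi=\sum k_j\chi_j$ if and only if, for each $j\le t$, the exponents of $c_j$ and $c_{j^*}$ differ by $k_j$. Hence $M^0$ is the polynomial ring on the products $c_jc_{j^*}$, $j\le t$, and the $c_j$ with $\chi_j=0$. Moreover $M^\chi=M^0u_k$. This proves (1) and (3).

Now suppose $\sum k_j\chi_j=0$ with $k\ne0$, say $k_1<0$. Then $u_{k},u_{-k}\in M^0$ and $u_ku_{-k}=\prod(c_jc_{j^*})^{|k_j|}$. The monomials $c_jc_{j^*}$ are indecomposable in $M^0$ and none of them divides $u_k\ne1$. So $\Gamma$ is not free. The module $M^{\chi_1}$ has rank one, because multiplication by $c_{1^*}$ embeds it in $M^0$. It contains the coprime monomials $c_1$ and $u_k/c_{1^*}$ but not the constants. Hence it is not cyclic, and so it is not free.
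\end{proof}

\begin{proposition}\label{prop:mf}
If $\mu$ is multiplicity free, then $M^\mu$ is a finite direct sum of modules $M^\chi F_0$, where $\chi$ is a character of $H$ and $F_0$ is a homogeneous element of $M^{\mu-\chi}$.
\end{proposition}

\begin{proof}
The module $M^\mu$ splits according to the finitely many classes of $P^+_G(\mu)$ modulo $\bbZ\Gamma$. Fix a class, a weight $\lambda$ in it, and $0\ne F\in M^\mu_\lambda$. Let $u\in\bbC[G]$ be a greatest common divisor of the coordinates of $F$. Their span is stable under $H\times B$, so $u\in M^\chi_\omega$ for some $\chi$ and $\omega$. Write $F=uF_0$.

Let $0\neq F'\in M^\mu_{\lambda'}$ with $\lambda'$ in the same class. By multiplicity one, $f'F'=fF$ for suitable non-zero homogeneous $f,f'\in M^0$. Thus $F'=(fu/f')F_0$. The coordinates of $F_0$ are coprime, so $fu/f'$ is regular and lies in $M^\chi$.

Conversely, let $0\ne u'\in M^\chi_{\omega'}$. Then $u'F_0\in M^\mu$. Multiplying $u$ and $u'$ by a non-zero homogeneous element of $M^{-\chi}$ shows that $\omega'-\omega\in\bbZ\Gamma$. Hence the summand of the given class is $M^\chi F_0$.
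\end{proof}

Propositions \ref{prop:char} and \ref{prop:mf} prove Theorem \ref{thm:main}(a). For (b) we need the following lemma, in which $H$ plays no role.

\begin{lemma}\label{lem:free}
Let $f_1,\dots,f_r\in\bbC[G]^U$ be non-constant eigenfunctions for right translation by $B$, whose weights $\sigma_i$ have pairwise disjoint supports. Then $\bbC[G]^U$ is a free module over $\bbC[f_1,\dots,f_r]$.
\end{lemma}

\begin{proof}
Let $Z\subset G$ be closed, irreducible and right $B$-stable. We claim that at most $\mathrm{codim}\,Z$ of the $f_i$ vanish on $Z$. This is clear for $Z=G$. Otherwise $ZP_\alpha\ne Z$ for some minimal parabolic subgroup $P_\alpha\supset B$, and the closure $Z'$ of $ZP_\alpha$ is irreducible of larger dimension. If $\alpha$ is not in the support of $\sigma_i$, then $f_i$ is a $P_\alpha$-eigenfunction, so it vanishes on $Z'$ as soon as it vanishes on $Z$. At most one support contains $\alpha$, and the claim follows by induction on the codimension. Consequently any $k$ of the $f_i$ define a subset of $G$ of codimension at least $k$.

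The variety $Y=\mathrm{Spec}\,\bbC[G]^U$ is the closure of the orbit of $\sum_{\alpha\in\Pi} v_{\varpi_\alpha}$ in $\bigoplus_\alpha V_{\varpi_\alpha}$. It is the union of the orbits $Y_J=G\cdot\sum_{\alpha\notin J}v_{\varpi_\alpha}$ with $J\subset\Pi$ \cite{VP}, and it is Cohen--Macaulay \cite{KR}. The orbit $Y_J$ is a bundle over a flag variety whose fibre is a torus of dimension $|\Pi|-|J|$. So its codimension in $Y$ is at least $|J|$.

The function $f_i$ is homogeneous of degree $\langle\sigma_i,\alpha^\vee\rangle$ in the component $V_{\varpi_\alpha}$. If the support of $\sigma_i$ misses $J$, then the pull-back of $f_i|_{Y_J}$ under the orbit map $G\to Y_J$ is therefore $f_i$ itself. At least $r-|J|$ supports miss $J$. By the first paragraph, the common zeros of all $f_i$ in $Y_J$ have codimension at least $r-|J|$ in $Y_J$, hence at least $r$ in $Y$.

Thus $f_1,\dots,f_r$ is a homogeneous regular sequence in the positively graded Cohen--Macaulay ring $\bbC[Y]$, and the lemma follows.
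\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The isotypical decomposition for left translation by $H$ gives an isomorphism of $M^0$-modules
\begin{equation}\label{eq:iso}
\bbC[G]^U\cong\bigoplus_\mu M^\mu\otimes V_\mu^\vee.
\end{equation}
If the pair is excellent, then $\bbC[G]^U$ is free over $M^0$ by Lemma \ref{lem:free}. Each $M^\mu$ is then graded and projective, hence free.

Conversely, assume that all $M^\mu$ are free. Then $\Gamma$ is free by Proposition \ref{prop:char}. By \eqref{eq:iso} the map $(f_1,\dots,f_r):Y\to\bbC^r$ is flat, and so is its composition with $G\to G/U\subset Y$. Hence any $k$ of the $f_i$ define a subset of $G$ that is empty or of codimension $k$. In particular the $f_i$ are pairwise coprime.

Suppose that $a_i=\langle\sigma_i,\alpha^\vee\rangle>0$ for $i=1,2$ and some $\alpha\in\Pi$. Let $e_{\pm\alpha}$ be standard root vectors, acting as left invariant vector fields, and put
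$$u=a_2\,(e_{-\alpha}f_1)\,f_2-a_1\,f_1\,(e_{-\alpha}f_2).$$
Since $e_\alpha e_{-\alpha}f_i=a_if_i$, all simple root vectors annihilate $u$. So $u\in M^0_{\sigma_1+\sigma_2-\alpha}$.

If $f_1$ divided $u$, it would divide $e_{-\alpha}f_1$. On each line $z\mapsto g\exp(ze_{-\alpha})$ the polynomial $f_1$ would then divide its own derivative. This forces $e_{-\alpha}f_1=0$, which contradicts $a_1>0$. Likewise $f_2$ does not divide $u$. Hence $u$ is a non-zero multiple of a monomial in $f_3,\dots,f_r$. It vanishes on $Z=\{f_1=f_2=0\}\subset G$. A component of $Z$ would have codimension two and lie in the zero set of a third $f_j$, which is impossible. Therefore $Z=\emptyset$.

Let $D\subset G/B$ be a component of the divisor of $f_1$. Its image under $G/B\to\mathbb{P}(V_{\sigma_2})$ is projective and misses the hyperplane defined by $f_2$, so it is a point. The fibres of this equivariant map thus have codimension one, and the orbit of $[v_{\sigma_2}]$ is a curve. Its stabilizer is then a maximal parabolic subgroup, which means that $\sigma_2$ is a multiple of $\varpi_\alpha$. By symmetry so is $\sigma_1$. This contradicts the linear independence of the $\sigma_i$.
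\end{proof}

\begin{remark}
For an excellent pair, \eqref{eq:count} shows that the alternating sum
$$\sum_{J\subset\{1,\dots,r\}}(-1)^{|J|}\,m_{\lambda-\sum_{i\in J}\sigma_i}(\mu)$$
is the multiplicity of $\lambda$ in $B(\mu)$. Here $m_\lambda(\mu)=0$ for non-dominant $\lambda$. So the sum is always non-negative, and it vanishes for all but finitely many $\lambda$. This refines the stability of multiplicities in \cite{Ki} and \cite[Thm.~3.1]{vP}.
\end{remark}

\begin{example}
Take $(\SL_3\times\SL_3,\SL_3)$ and the adjoint representation. Its multiplicity in $\End(V_\nu)$ is the number of non-zero coordinates of $\nu$. So the part of the well in $\Gamma$ has no least element. Nevertheless \eqref{eq:count} holds: this part is $(\sigma_1+\Gamma)\cup(\sigma_2+\Gamma)$, and the overlap accounts for multiplicity two.
\end{example}

\section{Orthogonal polynomials}\label{s:OP}

For $p,q\in M^\mu_\lambda=\Hom_H(V_\lambda,V_\mu)$ define the spherical function $\Phi_{p,q}(g)=p\circ\pi_\lambda(g)\circ q^*$. These functions span a space $E^\mu_\lambda\cong M^\mu_\lambda\otimes\overline{M^\mu_\lambda}$. By the Peter--Weyl theorem, $E^\mu=\bigoplus_\lambda E^\mu_\lambda$. This sum is orthogonal for
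$$\langle\Phi,\Phi'\rangle=\int_{G_0}\tr(\Phi(g)^*\Phi'(g))\,dg,$$
and on $E^\mu_\lambda$ Schur orthogonality gives
\begin{equation}\label{eq:schur}
\langle\Phi_{p,q},\Phi_{p',q'}\rangle=\tr(p^*p')\,\tr(q'^*q)/\dim V_\lambda.
\end{equation}

\begin{lemma}\label{lem:lead}
Let $\chi$ be a character, $f\in M^\chi_\sigma$ and $p,q\in M^\mu_\lambda$. Then
$$\Phi_{f,f}\,\Phi_{p,q}\in\Phi_{fp,fq}+\sum_{\eta}E^{\mu+\chi}_{\lambda+\eta},$$
where $\eta$ runs over the weights of $V_\sigma$ other than $\sigma$.
\end{lemma}

\begin{proof}
Decompose $V_\sigma\otimes V_\lambda$ orthogonally, using isometric $G$-maps $\iota:V_{\lambda+\eta}\to V_\sigma\otimes V_\lambda$. The product equals $\sum_\iota\Phi_{(f\otimes p)\iota,(f\otimes q)\iota}$. The weight $\eta=\sigma$ occurs once. For it we may take $\iota(v_{\lambda+\sigma})=v_\sigma\otimes v_\lambda$, and then $(f\otimes p)\iota$ corresponds to the function $fp$.
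\end{proof}

By induction on the dominance order, the monomials in the $\Phi_{c_j,c_j}$ of character $\chi$ form a basis of $E^\chi$. Hence $c_j\mapsto\Phi_{c_j,c_j}$ defines an isomorphism of algebras
\begin{equation}\label{eq:EM}
\bigoplus_\chi M^\chi\cong\bigoplus_\chi E^\chi
\end{equation}
that preserves $\chi$. In particular $E^0\cong\bbC[\Gamma]$, which is a polynomial ring if and only if $\Gamma$ is free.

For the rest of this section let $\Gamma$ be free. Put $\phi_i=\Phi_{f_i,f_i}$. The same induction gives $E^0=\bbC[\phi_1,\dots,\phi_r]$. Let $\xi$ be the image of the Haar measure of $G_0$ under $\phi=(\phi_1,\dots,\phi_r)$. It is supported on the compact set $\Xi=\phi(G_0)$.

\begin{proposition}\label{prop:weight}
Suppose that $\Psi_1,\dots,\Psi_N$ is a basis of $E^\mu$ over $E^0$, and use it to identify $E^\mu$ with $\bbC^N[x_1,\dots,x_r]$. Then there is a matrix polynomial $W$, positive definite $\xi$-almost everywhere, such that the inner product is $\int_\Xi q^*Wq'\,d\xi$. The algebra $U(\lag)^H$ acts by matrix differential operators with polynomial coefficients.
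\end{proposition}

\begin{proof}
The function $\tr(\Psi_a(g)^*\Psi_{a'}(g))$ on $G_0$ is an $H_0$-biinvariant matrix coefficient. So it equals $W_{aa'}(\phi(g))$ for a polynomial $W_{aa'}$. This gives the formula for the inner product, with $W\ge0$ on $\Xi$.

If $\det W$ were the zero polynomial, then $Wq=0$ for some polynomial vector $q\neq0$. The function $\sum q_a(\phi)\Psi_a$ would then have norm zero, contradicting the choice of the $\Psi_a$. So $\det W\circ\phi$ is a non-zero regular function on $G$, and it is non-zero almost everywhere on $G_0$.

An element of $U(\lag)^H$ of order $k$, acting as a left invariant operator, preserves $E^\mu$. Its $(k+1)$-fold commutators with multiplications by elements of $E^0$ vanish. This property characterizes the differential operators of order at most $k$ with polynomial coefficients on $\bbC^N[x]$.
\end{proof}

Assume now that the $\mu$-well has a bottom. Let $F_1,\dots,F_n$ be a homogeneous basis of $M^\mu$, with weights $b_1,\dots,b_n$. In the presence of multiplicities the polynomials are indexed by \emph{pairs} of bottom elements. Put
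$$I=\{(j,k):b_j-b_k\in\bbZ\Gamma\},\qquad N=|I|.$$
Since $\Gamma$ is free, for $a=(j,k)\in I$ there is a unique weight $\beta_a$ with $(b_j+\Gamma)\cap(b_k+\Gamma)=\beta_a+\Gamma$. For $d\in\bbN^r$ write $\lambda(d,a)=\beta_a+\sum d_i\sigma_i$.

The space $M^\mu_\lambda$ has a basis consisting of the elements $f^{\lambda-b_j}F_j$ with $\lambda\in b_j+\Gamma$, where $f^\sigma$ is the monomial in the $f_i$ of weight $\sigma$. Apply the Gram--Schmidt process for $\tr(p^*p')$ in increasing order of $j$, and call the resulting orthonormal basis $p_{\lambda,j}$. Define
$$\Phi_{d,a}=\Phi_{p_{\lambda,j},\,p_{\lambda,k}},\qquad a=(j,k),\quad\lambda=\lambda(d,a).$$
By \eqref{eq:schur} the $\Phi_{d,a}$ form an orthogonal basis of $E^\mu$. For multiplicity free $\mu$ we have $N=|B(\mu)|$, and the $\Phi_{d,a}$ are the elementary spherical functions up to scalars.

\begin{theorem}\label{thm:OP}
Let $\Gamma$ be free and let the $\mu$-well have a bottom. Then the $\Phi_{0,a}$, $a\in I$, form a basis of $E^\mu$ over $E^0$. Define $Q_d\in\Mat_N(\bbC[x_1,\dots,x_r])$ by $\Phi_{d,a}=\sum_{a'}Q_d(\phi)_{a'a}\Phi_{0,a'}$, and let $W$ be the weight of Proposition \ref{prop:weight} for this basis.
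\begin{enumerate}
\item The monomial $x^{d'}$ occurs in the entry $(a',a)$ of $Q_d$ only if $\lambda(d',a')\le\lambda(d,a)$. The coefficient of $x^d$ in $Q_d$ is triangular and invertible. Every matrix polynomial is uniquely a finite sum $\sum Q_dC_d$ with constant matrices $C_d$.
\item $\int_\Xi Q_d^*WQ_{d'}\,d\xi=\delta_{d,d'}\,\mathrm{diag}\big(1/\dim V_{\lambda(d,a)}\big)_{a\in I}$.
\item There are recurrence relations $x_iQ_d=\sum_{d'}Q_{d'}A_{i,d,d'}$ with constant matrices $A_{i,d,d'}$, in which $d'-d$ runs over a finite set independent of $d$.
\item Each central element of $U(\lag)$ gives a differential operator $D$ with polynomial coefficients such that $DQ_d=Q_d\Lambda_d$ for diagonal matrices $\Lambda_d$. For multiplicity free $\mu$ this holds for each element of $U(\lag)^H$.
\item Suppose that $|d'|\le|d|+1$ whenever $\lambda(d',a')-\lambda(d,a)$ is a weight of some $V_{\sigma_i}$. Then $Q_d$ has total degree $|d|$, and only $|d|-1\le|d'|\le|d|+1$ occur in {\rm(3)}.
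\end{enumerate}
\end{theorem}

\begin{proof}
For $a=(j,k)$ and $a'=(j',k')$ write $(d',a')\preceq(d,a)$ if $\lambda(d',a')<\lambda(d,a)$, or if these weights are equal and $j'\le j$, $k'\le k$. This is a partial order on $\bbN^r\times I$ in which each element has finitely many predecessors.

Let $\lambda=\lambda(d,a)$ and $f=f^{\lambda-\beta_a}$. By Lemma \ref{lem:lead},
$$\phi^d\Phi_{0,a}\in\Phi_{fp_{\beta_a,j},\,fp_{\beta_a,k}}+\sum_{\lambda'<\lambda}E^\mu_{\lambda'}.$$
The element $fp_{\beta_a,j}$ is a combination of the $f^{\lambda-b_{j'}}F_{j'}$ with $j'\le j$, and the coefficient for $j'=j$ is non-zero. So it is also such a combination of the $p_{\lambda,j'}$. The same holds for $k$. Therefore
$$\phi^d\Phi_{0,a}\in\bbC^\times\,\Phi_{d,a}+\sum_{(d',a')\prec(d,a)}\bbC\,\Phi_{d',a'}.$$
This triangular system can be inverted, and the inverse is triangular for the same order. Hence the $\phi^d\Phi_{0,a}$ form a vector space basis of $E^\mu$, which is the first assertion. Item (1) follows as well, because $(d,a')\preceq(d,a)$ is equivalent to $(0,a')\preceq(0,a)$, and because the columns of the $Q_d$ form a basis of $\bbC^N[x]$.

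Item (2) is \eqref{eq:schur}. By Lemma \ref{lem:lead}, $\Phi_{d',a'}$ occurs in $\phi_i\Phi_{d,a}$ only if $\lambda(d',a')-\lambda(d,a)$ is a weight of $V_{\sigma_i}$. This gives (3). The centre of $U(\lag)$ acts on $E^\mu_\lambda$ by scalars, and so does $U(\lag)^H$ if $\dim E^\mu_\lambda=1$. With Proposition \ref{prop:weight} this gives (4).

For (5) let $L_m$ be the span of the $\Phi_{d,a}$ with $|d|\le m$. By hypothesis $\phi_iL_m\subset L_{m+1}$. So $L_m$ contains the $\phi^d\Phi_{0,a}$ with $|d|\le m$, and a dimension count shows that they span it. This proves the claim on the degree. On $G_0$ the complex conjugate of $\phi_i$ is a multiple of the $\phi_{i'}$ with $\sigma_{i'}=\sigma_i^\vee$. Hence $\phi_i\Phi_{d,a}$ is orthogonal to $L_{|d|-2}$.
\end{proof}

\begin{remark}
The hypothesis in (5) is the property of the ordering that is checked in \cite[\S4]{vP} and used there for Theorem 5.2. So that theorem is a special case of Theorem \ref{thm:OP}.

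Without this hypothesis the statement on the total degree is false, even for $\mu=0$. For $(\mathrm{G}_2\times\mathrm{G}_2,\mathrm{G}_2)$ the zonal functions are multiples of characters. Let $x_1$ and $x_2$ be the characters of dimensions $7$ and $14$. We have
$$V_{\varpi_2}\otimes V_{\varpi_2}=V_{2\varpi_2}\oplus V_{3\varpi_1}\oplus V_{2\varpi_1}\oplus V_{\varpi_2}\oplus V_0,$$
so the character of $V_{2\varpi_2}$ contains the term $-x_1^3$. In general the degree has to be measured as in (1).
\end{remark}

\section{The remaining pairs}\label{s:remaining}

We now prove Theorem \ref{thm:main}(c). By \eqref{eq:EM} and Proposition \ref{prop:char} it is necessary that $\Gamma$ is free, and we assume this from now on. Following \cite{Av1}, a pair is strictly irreducible if $(G,N_G(H)^0)$ is not a direct product.

\begin{lemma}\label{lem:list}
The pair $(G,H)$ is a direct product of pairs that are excellent or occur in Table \ref{table}.
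\end{lemma}

\begin{proof}
Since $H$ is spherical, $N_G(H)^0/H$ is a torus. Decompose $(G,N_G(H)^0)$ into irreducible factors and let $G=\prod G_i$ accordingly. Let $H_i$ be the projection of $H$ to $G_i$. The pairs $(G_i,H_i)$ are strictly irreducible, and $H\subset\widetilde H:=\prod H_i\subset N_G(H)^0$.

The connected group $\widetilde H$ permutes the divisors of the $c_j$, so it fixes each of them. Thus $H$ and $\widetilde H$ have the same functions $c_j$. Each $c_j$ is a function on one factor $G_i$, and its $\widetilde H$-character $\widetilde\chi_j$ is a character of $H_i$. As $H\to H_i$ is onto, $\widetilde\chi_j\ne0$ implies $\chi_j\ne0$. So $\widetilde\chi_1,\dots,\widetilde\chi_t$ generate the character group of $\widetilde H$. Their restrictions to $H$ are linearly independent by Proposition \ref{prop:char}. Hence the torus $\widetilde H/H$ has no non-trivial character, and $H=\widetilde H$.

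We may now assume that the pair is strictly irreducible. For $G$ simple the monoids are listed in \cite{Kr}. All pairs there are excellent, except $(\SL_{2n+1},\Sp_{2n}\cdot\bbC^\times)$ with $n\ge2$ and $(\Spin_{10},\Spin_7\cdot\SO_2)$, whose monoids are not free.

For $G$ not simple, the pair is symmetric or one of the eight entries of \cite[Table~1]{Av1}, where the weights $(\omega_j,\chi_j)$ are listed. In entries 1 and 3 we have $t\ge2$ while the character group of $H$ has rank one, so $\Gamma$ is not free. Entry 5 is excellent. The other five entries make up Table \ref{table}.
\end{proof}

For a product of pairs, $E^\mu$ is the tensor product of the modules of the factors. Hence all $E^\mu$ are free if and only if this is so for each factor. Excellent factors are settled by Theorems \ref{thm:main}(b) and \ref{thm:OP}. It remains to treat Table \ref{table}.

We recall two standard tools. The first is a bound for null cones.

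\begin{lemma}\label{lem:null}
Let $K$ be a reductive group with maximal torus $S$ and let $X$ be a self-dual $K$-module. Every fibre of $X\to X\git K$ has codimension at least
$$c(X)=\tfrac12(\dim X-\dim K+\dim X^S+\dim S).$$
\end{lemma}

\begin{proof}
No fibre has larger dimension than the null cone. By the Hilbert--Mumford criterion the null cone is a finite union of sets $K^0X_+$, where $X_+$ is the sum of the weight spaces that are positive on a generic cocharacter of $S$. The space $X_+$ is stable under a Borel subgroup. By self-duality, $\dim K^0X_+\le\frac12(\dim K-\dim S)+\frac12(\dim X-\dim X^S)$.
\end{proof}

The second is Luna's slice theorem \cite{Lu}. Let $K$ act on a smooth affine variety $Z$ and let $X$ be a $K$-module. For a closed orbit $Ky\subset Z$ let $X_y=T_yZ/T_y(Ky)$ be the slice, a $K_y$-module. We use the following consequences.
\begin{itemize}
\item[(S1)] Each fibre of the quotient map of $Z\times X$ has the form $K\times^{K_y}F$ for some closed orbit $Ky$, where $F$ is a fibre of the quotient map of $X_y\oplus X$. The two fibres have the same codimension.
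\item[(S2)] The completion of $(\bbC[Z]\otimes X)^K$ at the image of $y$ is isomorphic to the completion of $(\bbC[X_y]\otimes X)^{K_y}$ at the origin, compatibly with the completed rings of invariants.
\end{itemize}

Let $\bbM=\Mat_2(\bbC)$, and let $\SL_2\times\SL_2$ act on $\bbM^3$ by simultaneous left and right multiplication. For $\SL_2$ acting on $\bbM^2$ by conjugation we have $c(\bbM^2)=5$. The hypersurface $\det A_1=1$ in $\bbM^3$ is the bundle $(\SL_2\times\SL_2)\times^{\SL_2}\bbM^2$. Therefore:
\begin{itemize}
\item[($*$)] The fibres of the quotient map of $\bbM^3$ on which $\det A_1=1$ have codimension at least $6$.
\end{itemize}

\begin{proposition}\label{prop:flat}
For the non-exceptional pairs in Table \ref{table}, every $E^\mu$ is free.
\end{proposition}

\begin{proof}
It suffices to show that all fibres of $\phi:G\to\bbC^r$ have codimension at least $r$. Indeed, then $\phi$ is flat, since both varieties are smooth. The finitely generated module $E^\mu$ is a direct summand of $\bbC[G]\otimes\End(V_\mu)$. So it is projective, and it is free by the Quillen--Suslin theorem.

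In each case we map $G$ equivariantly to a simpler variety. A fibre of $\phi$ is then mapped into a fibre of the quotient map of that variety.

\emph{No.~1.} The map $(g_1,g_2)\mapsto g_2g_1^{-1}$ reduces the problem to $\Spin_n$ acting on $K=\Spin_{n+1}$ by conjugation. Equivalently, we consider $K$ acting on the hypersurface $(v,v)=1$ in $K\times\bbC^{n+1}$. A closed orbit in $K$ is the class of a semisimple element $y$. The group $K_y$ has the rank $\ell$ of $K$, and $X_y=\mathrm{Lie}\,K_y$. Hence
$$c(X_y\oplus\bbC^{n+1})=\tfrac12\big((n+1)+\ell+(n+1-2\ell)+\ell\big)=n+1.$$
By (S1) the fibres in the hypersurface have codimension at least $n=r$ in it.

\emph{No.~2.} Put $k=n-2$. Send $(g_1,g_2)$ to the first four columns of $g_1\,\mathrm{diag}(g_2^{-1},1)$. This is a fibration over the variety
$$Z=\{(A,C)\in\Mat_4\times\Mat_{2k,4}:A^tJA+C^tJC=J\}$$
of dimension $8k+10$, where $J$ denotes the matrices of the symplectic forms. The group $H\times H$ acts on $A$ through conjugation by $\Sp_4$, and $c(\Mat_4)=6$. So on a fibre of $\phi$ the matrix $A$ varies in a set $F$ of dimension at most $10$. The characteristic polynomial is constant on $F$. Hence $F\cap\Sp_4$ has finitely many semisimple parts up to conjugacy, and its dimension is at most $\dim\Sp_4-2=8$.

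For given $A$ we count the solutions $C$ of $C^tJC=\Omega$, where $\Omega=J-A^tJA$. Put $d_k=8k-6$ for $k\ge2$, and $d_1=3$.
\begin{itemize}
\item If $\Omega$ has rank four, then $k\ge2$ and the solutions form $\Sp_{2k}/\Sp_{2k-4}$, of dimension $d_k$.
\item If $\Omega$ has rank two, we choose a hyperbolic pair and two vectors with zero pairing in its complement. The dimension is $(4k-1)+(4k-5)$ for $k\ge2$, and $3$ for $k=1$. This is again $d_k$.
\item If $\Omega=0$, i.e.~$A\in\Sp_4$, then the image of $C$ is isotropic of some dimension $j\le\min(k,4)$. These $C$ form a set of dimension $j(2k-j)-\binom j2+4j$. The maximum over $j$ is $5$ for $k=1$, it is $11$ for $k=2$, and it is $8k-6$ for $k\ge3$. So it is at most $d_k+2$.
\end{itemize}
The preimage of $F$ in $Z$ therefore has dimension at most $10+d_k$, and codimension at least $8k-d_k=r$.

\emph{No.~4 with $e\ge1$.} Say $l=1$. For $g\in\Sp_{2k}$ let $A(g)\in\bbM$ be the diagonal block on the plane where the $\SL_2$ of $H$ acts. For $k=1$ the map $A$ is the inclusion of $\SL_2$. For $k\ge2$ all its fibres have codimension $4$, because the remaining entries of the two columns only have to satisfy one quadratic equation. Thus $g\mapsto(A(g_1),A(g_2),A(g_3))$ maps $G$, with fibres of constant dimension, onto a subvariety of codimension $e$ in $\bbM^3$ on which $\det A_1=1$. By ($*$) the fibres of $\phi$ have codimension at least $6-e=r$.

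\emph{No.~3 with $m=1$.} Define the block $A(g)$ for $g\in\SL_n$ in the same way. Use the equivariant map
$$(g_1,g_2)\mapsto\big(g_2,\ A(g_1),\ \mathrm{adj}\,A(g_1^{-1})\big)\in\bbM^3,$$
where $\mathrm{adj}$ is the adjugate. By ($*$) it suffices to show that the fibres of $g\mapsto(A(g),A(g^{-1}))$ have codimension at least $8$ in $\SL_n$.

Put $k=n-2\ge3$. Taking the first two columns $u$ of $g$ and the first two rows $v$ of $g^{-1}$ is a fibration over $\{(u,v):vu=1\}$, which has dimension $4k+4$. Fixing the two blocks leaves an equation $v'u'=C$ with $u'\in\Mat_{k,2}$ and $v'\in\Mat_{2,k}$. The solutions with $u'$ of rank $2$, $1$ and $0$ have dimension at most $4k-4$, $3k-1$ and $2k$, respectively. All three numbers are at most $4k-4$, as required.

\emph{No.~5 with $e\ge1$.} Say $m=1$. Map $G$ to $\Sp_4\times\bbM^2$ by $g\mapsto(g_2,A(g_1),A(g_3))$. As for no.~4, it suffices to show that for the action of $K=(\SL_2\times\SL_2)^2$ the fibres with $\det A_1=1$ have codimension at least $6$.

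Write $\bbC^4=L\oplus L'$. The space $\Sp_4/(\SL_2\times\SL_2)$ is the quadric $z^2+\det C=1$ in $\bbC\oplus(L\otimes L')$. So there are three kinds of closed orbits $Ky\subset\Sp_4$, and we apply (S1) to each.
\begin{itemize}
\item If $z^2\ne1$, then $K_y\cong\SL_2$ projects isomorphically onto all four factors. The module is $\bbC\oplus\bbM^2$ with conjugation, and $c=6$.
\item If $z=1$, then $y=1$ and $K_y=\SL_2\times\SL_2$. The module is $(L\otimes L')\oplus\End(L)\oplus\End(L')$, and $c=6$.
\item If $z=-1$, then $y$ interchanges $L$ and $L'$, and $K_y\cong\SL_2\times\SL_2$. The module is isomorphic to $\bbM^3$, with $A_1$ as one component, and ($*$) applies.\qedhere
\end{itemize}
\end{proof}

The null cone of $\bbM^3$ is not covered by ($*$). It is what causes the exceptions.

\begin{proposition}\label{prop:counter}
For each exceptional pair there is a $\mu$ such that $E^\mu$ is not free.
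\end{proposition}

\begin{proof}
Decompose the defining representation of the $i$-th factor of $G$ as $L_i\oplus L_i'\oplus R_i$, with $L_i$ and $L_i'$ copies of $\bbC^2$. The decomposition is orthogonal in the symplectic case, and it exists because $e=0$. We arrange it as follows. In nos.~3 and 4 the factor $\SL_2$ of $H$ acts on all $L_i$, and the other factors act on the $L_i'\oplus R_i$. In no.~5 one $\SL_2$ acts on $L_1$ and $L_2$, the other on $L_2'$ and $L_3'$, and the remaining factors act on $L_1'\oplus R_1$ and $L_3\oplus R_3$.

Let $y\in G$ interchange $L_i$ and $L_i'$ and fix $R_i$, for all $i$. It is unitary, so it minimizes the Hilbert--Schmidt norm on $G$. By the Kempf--Ness criterion its $H\times H$-orbit is closed. Its stabilizer is $\{(h,yhy):h\in K\}$, where
$$K=H\cap yHy=\SL_2\times\SL_2'\times K'.$$
Here $\SL_2$ acts on all $L_i$, the second copy $\SL_2'$ acts on all $L_i'$, and $K'$ acts on the $R_i$. Conjugation by $y$ interchanges $\SL_2$ and $\SL_2'$.

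The space $\lah+\Ad(y)\lah$ consists of the elements of $\lag$ whose blocks between $L_i$ and $L_i'$ vanish. In no.~3 this uses $n\ge5$, so that all traceless diagonal matrices are obtained. Each symplectic factor has one independent block of this kind, and $\SL_n$ has two. In all cases the slice is therefore $X_y\cong\bbM^3$, with $K'$ acting trivially.

Choose a symplectic factor of $G$ for which $\Sp(L_i'\oplus R_i)$ is a factor of $H$. Let $V_\mu$ be the outer tensor product of the adjoint representation of this group and the adjoint representation $S^2$ of the $\SL_2\subset H$ that acts on $L_i$. The restriction of $V_\mu$ to $K$ contains $S^2\boxtimes S^2$, with $K'$ acting trivially, and so does its twist by $y$. Hence the $K$-module $\End(V_\mu)$ contains $S^4\boxtimes S^0$. If $E^\mu$ were free, then by (S2) the graded module
$$\mathcal C=\big(\bbC[\bbM^3]\otimes(S^4\boxtimes S^0)\big)^{\SL_2\times\SL_2'}$$
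would be free over the invariants.

The rank of $\mathcal C$ is at most $\dim S^4=5$. Indeed, a minimal linear relation between covariants over $\bbC(\bbM^3)$ can be normalized to have invariant coefficients, and for a connected semisimple group these are quotients of invariant polynomials.

On the other hand, write $\bbM^3=\bbC^2\otimes(\bbC^2\otimes\bbC^3)$. By the Cauchy formula, $\mathcal C$ is zero in degrees below $4$. Its part of degree $4$ is
$$S^4(\bbC^2\otimes\bbC^3)^{\SL_2'}\cong S_{(2,2)}\bbC^3,$$
which has dimension $6$. So $\mathcal C$ needs at least six generators and is not free.
\end{proof}

Lemma \ref{lem:list} and Propositions \ref{prop:flat} and \ref{prop:counter} complete the proof of Theorem \ref{thm:main}.

\section{Outlook}\label{s:outlook}

A polynomial description of the spherical functions of all types by free modules does not exist for all spherical pairs, even when $E^0$ is a polynomial ring. Theorem \ref{thm:main}(c) gives its exact range. For the non-exceptional pairs of Table \ref{table}, Proposition \ref{prop:weight} turns the spherical functions of any type into vector valued orthogonal polynomials that are eigenfunctions of differential operators. We obtain the triangular structure of Theorem \ref{thm:OP} only for those $\mu$ whose well has a bottom, and for the non-excellent pairs we have not determined all such $\mu$.

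Our proof of the existence of $B(\mu)$ gives no combinatorial model for it. For the pairs $(H\times H,H)$ such a model comes from crystal bases, and it would be interesting to have one for all excellent pairs. It could also help to decide for which $\mu$ the hypothesis of Theorem \ref{thm:OP}(5) holds.

\end{document}
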